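\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\epf}{\hfill$\diamond$\medskip}

\begin{document}

\title{SPDEs with Polynomial Growth Drift and Noise\\ and a Local Barrier Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the existence and uniqueness of global solutions of parabolic SPDEs on $\R^d$ whose noise coefficient, as well as the drift, has polynomial growth. The noise is H\"older continuous in space, and its coefficient may grow like $|v|^\gamma$ for any $\gamma>1$ in any dimension. The drift may push outwards like $|v|^p$ for any $p<2\gamma-1$, and this range is sharp. The main step is a local bound, produced by the noise alone, which does not depend on initial or boundary data. We then solve the corresponding backward doubly stochastic differential equations (BDSDEs) and construct stationary solutions without dissipativity. For strictly monotone drifts we prove exponential convergence of the pull-back with no restriction on the size of the noise.
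\end{abstract}

\section{Introduction}

The subject of this paper is the following SPDE on $\R^d$, in which both coefficients may grow polynomially in $v$:
\begin{equation}\label{spde}
dv(t,x)=[\LL v(t,x)+f(t,x,v(t,x))]dt+g(t,x,v(t,x))dB_t.
\end{equation}
The operator
\[
\LL=\frac12\sum_{i,j=1}^da_{ij}(x)\partial_i\partial_j+\sum_{i=1}^db_i(x)\partial_i,\qquad a=\sigma\sigma^*,
\]
is uniformly elliptic, and $B$ is a $Q$-Wiener process. After expanding $B$ in a basis, we regard $g$ as $\ell^2$-valued and write $g\,dB=\sum_jg_jd\beta_j$ with independent real Brownian motions $\beta_j$.

Pardoux and Peng \cite{PP} represented solutions of such equations by BDSDEs, and Bally and Matoussi \cite{BM} did so for weak solutions. Zhang and Zhao \cite{ZZ} proved existence, uniqueness and the representation for a monotone drift of polynomial growth. They assumed that $g$ is globally Lipschitz and that the coefficients and the initial value have some further regularity. Later work on BDSDEs with such drifts \cite{ZZ15,MPP} still takes $g$ Lipschitz.

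For $g$ of size $|v|^\gamma$ with $\gamma>1$, even non-explosion is delicate. With space-time white noise in dimension one, solutions can explode exactly when $\gamma>3/2$ (Mueller \cite{Mu}, Salins \cite{Sa1}). For coloured noise on bounded domains, Salins and Y.~Zhang \cite{SZ} proved non-explosion up to an exponent which does not exceed $1+1/d$, however smooth the noise is. Choi and Han \cite{CH} treated small $\gamma-1$ on $\R^d$. Larger exponents are known when a dissipative drift dominates the noise (Salins \cite{Sa2}, Agresti and Veraar \cite{AV}). The closest result to ours is that of Chen and T.~Zhang \cite{CZ}, who consider a bounded domain, a single Brownian motion and coefficients independent of $x$. In that case the solution lies between two reflected one-dimensional diffusions. They deduce that every $\gamma$ is allowed, and that the noise prevents the blow-up caused by a drift $|v|^{p-1}v$ with $p<2\gamma-1$.

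We obtain this range of exponents on the whole space, for infinite dimensional noise that varies in $x$. A typical case is
\begin{equation}\label{model}
dv=\big(\tfrac12\Delta v+c|v|^{p-1}v\big)dt+|v|^\gamma\sum_je_j(x)d\beta_j,\qquad\gamma>1,\quad p\geq1,
\end{equation}
where $e:\R^d\to\ell^2$ is H\"older continuous and $|e|$ is bounded above and away from zero. Every nonzero spatially homogeneous noise with H\"older continuous covariance is of this form. If $p<2\gamma-1$, or if $c\leq0$, then (\ref{model}) has a unique global solution, continuous for $t>0$, for every initial value that is integrable against all Gaussian weights (Theorem \ref{main}). The same theorem covers Lipschitz $g$ and contains the finite horizon setting of \cite{ZZ}. It does not cover the rough noises of \cite{SZ} or the non-polynomial coefficients of \cite{CZ}.

When the noise depends on $x$, there is no exact comparison with a scalar diffusion. We use reflected barriers as in \cite{CZ}, but we freeze the noise at the centre of a small space-time cell and give the barrier an extra drift $\eta|g|^2/y$. This drift is weak enough that the barrier still comes down from infinity. It is also strong enough to absorb the error of freezing, outside an event whose probability is smaller than any power of the cell size. Iterating over cell sizes and levels gives a local bound independent of all data (Theorem \ref{local}). Moinat and Weber \cite{MW} obtained bounds of this kind from superlinear damping. Here no damping is present.

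A second aim is to construct stationary solutions. In \cite{ZZ} this was done through infinite horizon BDSDEs, under the condition $2\mu>p(2p-1)\sum_jL_j$, where $\mu$ is the dissipativity constant of $f$ and $L_j$ is the Lipschitz constant of $g_j$. The invariant measures recently found on $\R^d$ by Ashkarian and Tindel \cite{AT} allow rougher noise, but require a bounded $g$ and a drift that is dissipative at infinity. We show that superlinear noise yields a largest and a smallest stationary solution with no dissipativity (Theorem \ref{stat1}). If $\mu>0$ and $b$ does not expand linearly, the pull-back converges exponentially, however large the Lipschitz or superlinear noise is (Theorem \ref{stat2}).

\section{Preliminaries and definitions}

We take $B$ two-sided, and $\mathscr F_t$ is the completed $\sigma$-field of its increments before time $t$. Write $\jb x=(1+|x|^2)^{1/2}$, let $D_R(z)$ be the closed ball of radius $R$ about $z$, and put $D_R=D_R(0)$. The formal adjoint of $\LL$ is $\LL^*$. The letter $\MM$ denotes a continuous local martingale that may change from line to line. Throughout we assume
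\begin{description}
\item[(H.1).] $b$ is $C^2$ with bounded first and second derivatives, $\sigma\in C^3_b$, and $a$ is uniformly elliptic.
\end{description}
Let $\EE$ be the Fr\'echet space of measurable functions $h$ with
\[
\|h\|_\epsilon=\int_{\R^d}|h(x)|e^{-\epsilon\jb x^2}dx<\infty\qquad\text{for all }\epsilon>0.
\]
It contains all the polynomially weighted spaces $L^k_\rho$ of \cite{ZZ}.

\begin{defi}
Let $I$ be an interval, $O\subset\R^d$ an open set and $\zeta$ a stopping time. A local solution of (\ref{spde}) in $I\times O$ up to $\zeta$ is an adapted field $v$, continuous on $\{(t,x)\in I\times O:t\leq\zeta\}$, such that on this time range
\[
d\int v\varphi\,dx=\int[v\LL^*\varphi+f(t,x,v)\varphi]dx\,dt+\Big(\int g(t,x,v)\varphi\,dx\Big)dB_t
\]
for all $\varphi\in C_c^\infty(O)$. In suprema and integrals we set $v=0$ after $\zeta$. If $\zeta$ is not mentioned, it is infinite. A solution on $[s,T]$ is a local solution in $(s,T]\times\R^d$ with paths in $C([s,T];\EE)$.
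\end{defi}

Let $W$ be a $d$-dimensional Brownian motion independent of $B$. Let $X^{t,x}$ solve $dX=b(X)ds+\sigma(X)dW$ with $X^{t,x}_t=x$. With $\hat B_s=B_{T-s}-B_T$ and the backward It\^o integral $d^\dagger\hat B$, the BDSDE belonging to (\ref{spde}) reads
\begin{equation}\label{bdsde}
\begin{split}
Y^{t,x}_s=Y^{t,x}_{s'}&+\int_s^{s'}f(T-u,X^{t,x}_u,Y^{t,x}_u)du\\
&-\int_s^{s'}g(T-u,X^{t,x}_u,Y^{t,x}_u)d^\dagger\hat B_u-\int_s^{s'}\langle Z^{t,x}_u,dW_u\rangle.
\end{split}
\end{equation}
For superlinear $g$ the stochastic integrals need not be square integrable, so we work in the following class.

\begin{defi}\label{markov}
A family $(Y^{t,x},Z^{t,x})$ is a Markovian solution of (\ref{bdsde}) with terminal value $h(X_T^{t,x})$ if the following hold.

(i) $Y_s^{t,x}=v(T-s,X_s^{t,x})$ for an adapted field $v$ which is continuous on $(0,T]\times\R^d$, has paths in $C([0,T];\EE)$, and satisfies $v(0)=h$.

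(ii) $Z_s^{t,x}$ is jointly measurable, and is $\mathscr F_{T-s}\vee\mathscr F^W_{t,s}$ measurable for each $s$.

(iii) For every $t\in[0,T)$ and a.e.\ $x$, almost surely, $\int_t^{s'}|Z_u^{t,x}|^2du<\infty$ and (\ref{bdsde}) holds for all $t\leq s\leq s'<T$.
\end{defi}

We need one result of linear theory. Fix $q=4d+4$.

\begin{lem}\label{kry}(Krylov \cite[Theorems 5.1 and 7.2]{Kr})
Let $\LL_0$ be $\LL$ with $b$ replaced by a compactly supported $C^2$ field, and let $\zeta\leq T$ be a stopping time. Let $F,G$ be predictable, with the right hand side below finite. Then $dw=(\LL_0w+F)dt+GdB$, $w(0)=0$, has exactly one solution up to $\zeta$ with $E\int_0^\zeta\|w\|^q_{L^q}dt<\infty$. This solution is continuous, and
\[
E\sup_{t\leq\zeta}\|w(t)\|^q_{C^{1/4}}+E\int_0^\zeta\|w\|_{W^{1,q}}^qdt\leq CE\int_0^\zeta\big(\|F\|^q_{W^{-1,q}}+\|G\|^q_{L^q(\ell^2)}\big)dt.
\]
\end{lem}

Now let $w$ be a local solution of $dw=(\LL w+F)dt+GdB$ up to $\zeta\leq T$, with $F,G$ locally bounded. Let $Q=[s,T]\times D_\varrho(z)$, $\varrho\leq1$, lie in its domain, and let $\chi$ be a smooth function on $Q$ vanishing near the parabolic boundary. Then $\chi w$ solves an equation as in Lemma \ref{kry} with zero drift field, because the first order terms can be written as $c\cdot\nabla w={\rm div}(cw)-w\,{\rm div}\,c$ with $c=\chi b-a\nabla\chi$. Hence
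\begin{equation}\label{int}
\begin{split}
E\sup_{s\leq t\leq\zeta}\|\chi w(t)\|^q_{C^{1/4}}&+E\iint_Q|\nabla(\chi w)|^q1_{t\leq\zeta}\\
&\leq C\jb z^q\|\chi\|_{C^2}^qE\iint_Q(|w|+|F|+|G|)^q1_{t\leq\zeta}.
\end{split}
\end{equation}
By stopping, $\nabla w\in L^q_{loc}$ a.s. We may therefore mollify in $x$, apply It\^o's formula and remove the mollifier. For $\Phi=\Phi(w,y)$ of class $C^2$ and a continuous real semimartingale $dy=dA+\varsigma dB$, this gives
\begin{equation}\label{ito}
\begin{split}
d\int\Phi\varphi\,dx={}&\int\big[\Phi(\partial_t+\LL^*)\varphi+\varphi\Phi_wF-\tfrac12\varphi\Phi_{ww}|\sigma^*\nabla w|^2\big]dx\,dt+\int\varphi\Phi_ydx\,dA\\
&+\tfrac12\int\varphi\big[\Phi_{ww}|G|^2+2\Phi_{wy}G\cdot\varsigma+\Phi_{yy}|\varsigma|^2\big]dx\,dt+d\MM.
\end{split}
\end{equation}
Here $\varphi\geq0$ is any adapted $C^{1,2}$ function with a fixed compact support in $x$.

Suppose that $|F|+|G|\leq C|w|$ locally, with a random constant. Following Yamada and Watanabe, approximate $w^+$ by convex functions with $\Phi_j''\leq2j1_{(0,1/j)}$. The term $\Phi_j''|G|^2$ tends to zero, and we get Kato's inequality
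\begin{equation}\label{kato}
d\int w^+\varphi\,dx\leq\int\big[w^+(\partial_t+\LL^*)\varphi+1_{w>0}F\varphi\big]dx\,dt+d\MM.
\end{equation}
The size of $G$ does not appear in its drift.

Finally, let $0\leq U_t\leq U_s+A_t+\MM_t$ on $[s,T]$, where $U,A$ are continuous and adapted, $A$ is nondecreasing, and $A_s=\MM_s=0$. Stopping when $U_s+A_t$ exceeds $\lambda'$ and using the maximal inequality for nonnegative supermartingales, we obtain
\begin{equation}\label{max}
P\big(\sup_{[s,T]}U>\lambda,\ U_s+A_T\leq\lambda'\big)\leq\lambda'/\lambda.
\end{equation}

Section 3 states the existence and uniqueness theorem and proves the local bound. Section 4 completes the proof of that theorem. Section 5 treats the BDSDE, and Section 6 the stationary solutions.

\section{The local bound}

Let $L,p\geq1$ and $r\geq0$ be constants. We impose the following conditions.
\begin{description}
\item[(H.2).] $f$ and $g$ are measurable, are Lipschitz in $y$ on bounded sets of $(t,x,y)$, and satisfy $|f|+|g|\leq L(\jb x+|y|)^p$.
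\item[(H.3).] $(y-y')(f(t,x,y)-f(t,x,y'))\leq L(1+|y|+|y'|)^r|y-y'|^2$.
\end{description}
We also impose one of the next two.
\begin{description}
\item[(H.4).] $|f|+|g|\leq L(1+|y|)^p$. There are $\gamma>1+r/2$ and $\alpha\in(0,1]$ such that, whenever $|y|\geq L$, $1\leq y'/y\leq2$ and $|x-x'|\leq1$,
\begin{gather*}
|g(t,x,y)|\geq L^{-1}|y|^\gamma,\\
|g(t,x',y')-g(t,x,y)|\leq L|g(t,x,y)|\big(|x'-x|^\alpha+y'/y-1\big).
\end{gather*}
\item[(H.4)$^*$.] $r=0$ and $|g(t,x,y)-g(t,x,y')|\leq L|y-y'|$.
\end{description}
Unless we say otherwise, constants depend only on $d$, $T$, the bounds in these conditions and the exponents being used. They do not depend on the local Lipschitz constants in (H.2).

\begin{rmk}
(i) Equation (\ref{model}) satisfies (H.1)--(H.4), with $r=p-1$ if $p<2\gamma-1$ and with $r=0$ if $c\leq0$. The growth exponent in (H.2) is then $\max(p,\gamma)$.

(ii) The coefficients in \cite{ZZ} satisfy (H.1)--(H.3) and (H.4)$^*$ once $\int_0^tf(s,0,0)ds$ is subtracted from the unknown. In this case we need no regularity of $f$, $g$ or $h$ in $x$, and no differentiability in $y$.

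(iii) Growth between the two cases, such as $g\sim y\log|y|$, is not treated.
\end{rmk}

This section and the next are devoted to the following result.

\begin{thm}\label{main}
Assume (H.1)--(H.3) and either (H.4) or (H.4)$^*$. For every $h\in\EE$ and $T>0$, SPDE (\ref{spde}) has a unique solution on $[0,T]$ with $v(0)=h$. The solution is nondecreasing in $h$. As an element of $C([0,T];\EE)$, it depends continuously on $h$ in probability.
\end{thm}

For the rest of this section we assume (H.1)--(H.4) and put
\[
\nu=2\gamma-2>r,\qquad\kappa=\frac{1-r/\nu}{d+5}\in(0,\tfrac16],\qquad A(I\times D)=\int_I\sup_{x\in D}|v(t,x)|^rdt.
\]

\begin{thm}\label{local}
Let $T\geq2$, $\vartheta\in(0,1)$ and $k\geq1$. There are $C,N$ with the following property. If $O\supset D_3(x_0)$ and $v$ is a local solution in $(0,T]\times O$ up to some stopping time, then for $0<t\leq1$ and $M>0$,
\begin{gather}
P\Big(\sup_{[t,T]\times D_1(x_0)}|v|>M\Big)\leq C\big(\jb{x_0}/t\big)^NM^{-\vartheta},\label{sup}\\
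\big\|A\big((0,T]\times D_1(x_0)\big)\big\|_{L^k(\Omega)}\leq C\jb{x_0}^{1-2\kappa}.\label{add}
\end{gather}
\end{thm}

\begin{rmk}
Spatially constant solutions with $g=|y|^\gamma$ and one Brownian motion show that the exponents are sharp. If $f=|y|^{1+r}$ with $r\geq2\gamma-2$, the solution started from $1$ explodes with positive probability by Feller's test. If $f=0$, it is a strict local martingale, so (\ref{sup}) fails for $\vartheta>1$.
\end{rmk}

We first construct the barrier. Fix $\vartheta\in(0,1)$ and put $\eta=(1-\vartheta)/4$. Conditions (H.3) and (H.4) give $f(t,x,y)\leq Cy^{1+r}$ for $y\geq1$. Since $r<\nu$, there is a constant $m\geq L$ such that
\begin{equation}\label{floor}
f(t,x,y')\leq\frac\eta2\,\frac{|g(t,z,y)|^2}{y}\qquad\text{for all $x,z$ and }m\leq y\leq y'\leq2y.
\end{equation}
Given $s$, $z$ and $n\geq m$, let $y_t\geq m$ solve the reflected equation
\begin{equation}\label{bar}
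dy_t=\eta y_t\Gamma_tdt+g(t,z,y_t)dB_t+dl_t,\qquad y_s=n,\qquad\Gamma_t=|g(t,z,y_t)|^2/y_t^2.
\end{equation}
Here $l$ is nondecreasing and increases only when $y_t=m$.

\begin{lem}\label{barrier}
The process $y$ does not explode. For $0<\tau\leq1/2$, $M>0$ and $k\in\mathbb N$, uniformly in $s,z,n$,
\begin{gather}
P\big(\sup_{[s,s+1]}y\geq M\big)\leq C(n/M)^\vartheta,\label{b1}\\
P\big(\sup_{[s+\tau,s+1]}y\geq M\big)\leq C\tau^{-1-1/\nu}M^{-\vartheta},\label{b2}\\
\Big\|\int_s^{s+2\tau}y_t^rdt\Big\|_{L^k(\Omega)}\leq C_k\tau^{(d+5)\kappa}.\label{b3}
\end{gather}
\end{lem}

\pf Take $s=0$ and $V=y^\vartheta+m^{2\vartheta}y^{-\vartheta}$. Then $y^\vartheta\leq V\leq2y^\vartheta$, and $dV/dy=0$ at $y=m$, so the reflection does not contribute to $dV$. The function $\Gamma$ is at least $L^{-2}y^\nu$, and it is bounded for bounded $y$. Therefore
\begin{equation}\label{lyap}
dV\leq\vartheta\big(m^{2\vartheta}y^{-\vartheta}-\eta y^\vartheta\big)\Gamma dt+d\MM\leq\big(C-cV^{1+\nu/\vartheta}\big)dt+d\MM.
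\end{equation}
With (\ref{max}), this gives non-explosion and (\ref{b1}).

The process $t^{1+\vartheta/\nu}V_t$ starts from $0$. For $t\leq1$ its drift is at most $C+Cu-cu^{1+\nu/\vartheta}$, where $u=t^{\vartheta/\nu}V_t$. This is bounded above, so (\ref{max}) gives (\ref{b2}).

For (\ref{b3}), put $\ell=\tau^{-1/\nu}$ and
\[
\tilde V=\ell^{r-\nu}\big[1-(1+V/\ell^\vartheta)^{-(\nu-r)/\vartheta}\big]\in[0,\ell^{r-\nu}].
\]
This is an increasing concave function of $V$. By (\ref{lyap}) its drift is at most $C\ell^{r-\nu}-cy^r1_{y\geq\ell}$. Hence, for $t\leq2\tau$,
\[
E\Big[\int_t^{2\tau}y_u^rdu\,\Big|\,\mathscr F_t\Big]\leq2\tau\ell^r+C\ell^{r-\nu}\leq C\tau^{1-r/\nu}.
\]
Write the $k$th power of $\int_0^{2\tau}y^r_udu$ as an integral over ordered times and condition successively. Its expectation is then at most $k!(C\tau^{1-r/\nu})^k$. \epf

A {\em cell} is given by $s$, $z$ and a small $\tau>0$ with $\jb z\leq\tau^{2\kappa-1}$. With $\delta=\tau^\kappa$, it consists of the three cylinders
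\begin{gather*}
Q^-=[s+\tau,s+2\tau]\times D_\delta(z),\qquad Q=[s,s+2\tau]\times D_{4\delta}(z),\\
Q^+=[s-\tau,s+2\tau]\times D_{5\delta}(z).
\end{gather*}
We always require $Q^+$ to lie in the domain of the local solution $v$. Fix $K>0$ and put $n=\tau^{-K}$. We call the cell {\em tame} if $\sup_Q|v|\leq n$ and $A(Q)\leq1$. The symbol $O(\tau^\infty)$ means a bound $C_N\tau^N$ for every $N$, where $C_N$ may depend on $K$ and $\vartheta$ but not on $s$, $z$ or $v$.

The equation for $-v$ also satisfies (H.1)--(H.4). Let $y$ and $\tilde y$ be the barriers (\ref{bar}) for $v$ and $-v$.

\begin{lem}\label{comp}
Outside an event of probability $O(\tau^\infty)$, if the cell is tame then $-2\tilde y_t\leq v(t,x)\leq2y_t$ on $Q^-$.
\end{lem}

\pf By symmetry it is enough to prove the upper bound. We may take $\tau$ so small that $n\geq m$, $4\delta\leq1$ and $\delta^\alpha\leq1/2$. Fix $N$ and put $\Lambda=n\tau^{-N/\vartheta}$. We work on the $\mathscr F_s$ measurable event that $\zeta\geq s$ and $|v(s)|\leq n$ on $D_{4\delta}(z)$. Let $\zeta'$ be the minimum of $\zeta$, $s+2\tau$ and the infimum of the times $t\geq s$ at which
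\[
\sup_{D_{4\delta}(z)}|v(t)|>n,\quad\text{or}\quad A([s,t]\times D_{4\delta}(z))>1,\quad\text{or}\quad y_t>\Lambda.
\]
By (\ref{b1}), outside an event of probability $C\tau^N$, tameness implies $\zeta'=\zeta\wedge(s+2\tau)$. All computations below are for $s\leq t\leq\zeta'$.

Step 1. We choose a convex function of $(v,y)$. Let $\psi(u)$ equal $0$ for $u\leq0$, $2u-u^2$ on $[0,1]$, and $1$ for $u\geq1$. For an integer $k\geq3$, to be fixed at the end, put
\[
\phi(\xi)=\int_0^\xi\psi(u/\delta^\alpha)^kdu,\qquad\Phi(v,y)=y\phi(\xi),\qquad\xi=v/y-1.
\]
Then $\Phi$ is $C^2$ and $(v-\frac32y)^+\leq\Phi\leq(v-y)^+$. Write $\psi$ for $\psi(\xi/\delta^\alpha)$. Since $\phi\leq\xi\phi'$,
\[
\Phi_v=\psi^k,\qquad\Phi_y=\phi-(1+\xi)\phi'\leq-\psi^k,\qquad0\leq\phi''\leq2k\delta^{-\alpha}\psi^{k-1}1_{0\leq\xi\leq\delta^\alpha}.
\]
In particular, the gradient term and the reflection term in (\ref{ito}) are nonpositive.

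The second order terms in (\ref{ito}) form a square. On the support of $\phi''$ we have $0\leq\xi\leq\delta^\alpha$, so for $x\in D_{4\delta}(z)$ Condition (H.4) bounds this square by
\[
\frac{\phi''(\xi)}{2y}\big|g(t,x,v)-(1+\xi)g(t,z,y)\big|^2\leq Ck\delta^\alpha\psi^{k-1}y\Gamma.
\]
For the drift of $v$, use (\ref{floor}) when $y\leq v\leq2y$, and use $v\leq4\Phi$ when $v\geq2y$. This gives
\[
\Phi_vf(t,x,v)\leq\tfrac\eta2\psi^ky\Gamma+C|v|^r\Phi.
\]
The drift of $y$ contributes at most $-\eta\psi^ky\Gamma$. The sum of these three contributions is at most
\begin{equation}\label{key}
C|v|^r\Phi+\psi^{k-1}\big(Ck\delta^\alpha-\tfrac\eta2\psi\big)y\Gamma\leq C|v|^r\Phi+C_k\delta^{\alpha k}\Lambda^{2p},
\end{equation}
because the bracket is positive only when $\psi\leq C_k\delta^\alpha$.

Step 2. We localize in space. Take a smooth cutoff $0\leq\chi\leq1$, equal to $1$ on $D_{2\delta}(z)$ and supported in $D_{3\delta}(z)$, with $|\nabla^i\chi|\leq C\delta^{-i}$ for $i=1,2$. Since $\tau\leq\delta^3$ and $\jb z\leq\delta^2/\tau$, Young's inequality yields
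\[
|\LL^*\chi^k|\leq C_k\big(\delta^{-2}+\jb z\delta^{-1}\big)\chi^{k-2}\leq C_k\tau^{-1}\delta\chi^{k-2}\leq\tau^{-1}\big(\chi^k+C_k\delta^{k/2}\big).
\]
Put $I_t=\int\Phi(v(t,x),y_t)\chi^kdx$. Then $I_s=0$, and (\ref{ito}) and (\ref{key}) give
\[
dI_t\leq\Big(\tau^{-1}+C\sup_{D_{4\delta}(z)}|v(t)|^r\Big)I_tdt+\varepsilon_kdt+d\MM,\qquad\varepsilon_k=C_k\big(\tau^{-1}n\delta^{k/2}+\Lambda^{2p}\delta^{\alpha k}\big).
\]
The coefficient of $I_t$ has integral at most $2+C$ over $[s,\zeta']$. Using an integrating factor and (\ref{max}), we get
\begin{equation}\label{small}
P\big(\sup_{t\leq\zeta'}I_t\geq\lambda\big)\leq C\varepsilon_k/\lambda.
\end{equation}

Step 3. We pass to a pointwise bound. Put $H=\tau^{-3-N}n^p$. Apply (\ref{int}) on $Q$, with a cutoff of $C^2$ norm at most $C\tau^{-2}$. Outside an event of probability $C\tau^N$, the $C^{1/4}(D_{2\delta}(z))$ norm of $v(t)$ is then at most $H$ for all $t\in[s+\tau,\zeta']$.

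Suppose in addition that $v(t,x)>2y_t$ at a point of $Q^-$ with $t\leq\zeta'$. Since $y_t\geq1$, we have $v(t)-\frac32y_t\geq\frac14$ on the ball of radius $(4H)^{-4}\leq\delta$ about $x$. Thus $I_t\geq cH^{-4d}$. By (\ref{small}) this has probability at most $C\varepsilon_kH^{4d}$. The numbers $n,\Lambda,H$ are powers of $\tau$ that do not depend on $k$. For large $k$ the last bound is therefore at most $C\tau^N$. \epf

Combining Lemmas \ref{barrier} and \ref{comp}, we obtain
\begin{gather}
P\big(\text{tame},\ A(Q^-)>\tau^{(d+4)\kappa}\big)=O(\tau^\infty),\label{c1}\\
P\big(\text{tame},\ \sup_{Q^-}|v|>M\big)\leq C\tau^{-1-1/\nu}M^{-\vartheta}+O(\tau^\infty).\label{c2}
\end{gather}
The next lemma removes the condition on $A(Q)$ from these estimates.

\begin{lem}\label{tame}
For every $K>0$, $P\big(\sup_{Q^+}|v|\leq\tau^{-K},\ A(Q)>1\big)=O(\tau^\infty)$.
\end{lem}

\pf If $Kr\leq1/2$, the bound on $v$ gives $A(Q)\leq2\tau^{1/2}$, and there is nothing to prove. Put $\iota=\kappa/(d+1)$. It suffices to deduce the claim for $K$ from the claim for $K'=K/(1+\iota)$.

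Let $\tau'=\tau^{1+\iota}$, so that $\tau^{-K}=(\tau')^{-K'}$. For small $\tau$ we can cover $Q$ by the inner cylinders $Q_i^-$ of at most $C(\tau/\tau')^{1+d}=C\tau^{-\kappa}$ cells of size $\tau'$, with $Q_i^+\subset Q^+$. Their centres are allowed, since $\jb{z_i}\leq2\jb z\leq(\tau')^{2\kappa-1}$.

Suppose that $\sup_{Q^+}|v|\leq\tau^{-K}$. By the claim for $K'$ and (\ref{c1}), outside an event of probability $O(\tau^\infty)$ all the small cells are tame and satisfy $A(Q_i^-)\leq\tau^{2\kappa}$. Then $A(Q)\leq\sum_iA(Q_i^-)\leq C\tau^\kappa\leq1$. \epf

\noindent{\em Proof of Theorem \ref{local}}. We use the preceding lemmas with an exponent $\vartheta_1\in(\vartheta,1)$. Put
\[
\epsilon=\frac{\vartheta_1-\vartheta}{d+2+1/\nu},\qquad M_j=M^{2^j},\qquad\tau_j=M_j^{-\epsilon},\qquad K=2/\epsilon,
\]
so that $M_{j+1}=\tau_j^{-K}$. Define the increasing cylinders
\[
G_j=\Big[t-2\sum_{i<j}\tau_i,\ T\Big]\times D_{R_j}(x_0),\qquad R_j=1+5\sum_{i<j}\tau_i^\kappa,\qquad j\geq0.
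\]
We may assume $M\geq(C'\jb{x_0}/t)^{N'}$ for large constants $C',N'$, since (\ref{sup}) is otherwise trivial. Then every $G_j$ lies in $[t/2,T]\times D_{3/2}(x_0)$. Moreover, $G_j$ is covered by the inner cylinders of at most $C\tau_j^{-1-d}$ cells of size $\tau_j$ with $Q^+\subset G_{j+1}$. Lemma \ref{tame} and (\ref{c2}) give
\[
P\big(\sup_{G_j}|v|>M_j,\ \sup_{G_{j+1}}|v|\leq M_{j+1}\big)\leq C\tau_j^{-d-2-1/\nu}M_j^{-\vartheta_1}+O(\tau_j^\infty)\leq CM_j^{-\vartheta}.
\]
By continuity, $v$ is a.s.\ bounded on $\bigcup_jG_j$. So if $\sup_{G_0}|v|>M$, one of these events occurs. Summing over $j$ proves (\ref{sup}). This argument used only $O\supset D_2(x_0)$.

Now take a cell with $z\in D_1(x_0)$ and $s\geq2\tau$. By (\ref{sup}),
\[
P\big(\sup_{Q^+}|v|>\tau^{-K}\big)\leq C\tau^{K\vartheta-2N}.
\]
As $K$ is arbitrary, Lemma \ref{tame} and (\ref{c1}) give $P(A(Q^-)>\tau^{(d+4)\kappa})=O(\tau^\infty)$. Covering $D_1(x_0)$ by $C\tau^{-d\kappa}$ balls of radius $\delta$, we find
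\begin{equation}\label{c3}
P\big(A(I\times D_1(x_0))>C\tau^{4\kappa}\big)=O(\tau^\infty)
\end{equation}
for every interval $I\subset[3\tau,T]$ of length $\tau$, provided $2\jb{x_0}\leq\tau^{2\kappa-1}$.

For large $\Lambda$, define $\tau$ by $\tau^{2\kappa-1}=\Lambda\jb{x_0}$. Cover $[3\tau,T]$ by $C/\tau$ intervals of length $\tau$. For each $j\geq1$, cover $[3\cdot2^{-j}\tau,6\cdot2^{-j}\tau]$ by three intervals of length $2^{-j}\tau$. By (\ref{c3}), outside an event of probability $O(\tau^\infty)$,
\[
A\big((0,T]\times D_1(x_0)\big)\leq C\tau^{4\kappa-1}\leq C(\Lambda\jb{x_0})^{1-2\kappa}.
\]
Since $\tau\leq1/\Lambda$, this tail bound implies (\ref{add}). \epf

\section{The strong convergence}

In this section we assume the conditions of Theorem \ref{main}. Under (H.4)$^*$ we have $r=0$, and (\ref{add}) holds trivially with $\kappa=1/6$.

For nonnegative random variables, write $U\prec U'$ if for each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
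\[
P(U>C_\varepsilon\lambda,\ U'\leq\lambda)\leq\varepsilon\qquad\text{for all }\lambda>0.
\]
Boundedness in probability and convergence to zero in probability both pass from $U'$ to $U$.

\begin{lem}\label{stab}
Let $v,v'$ be solutions on $[0,T]$ of two equations that satisfy our conditions with the same constants. Suppose their coefficients agree for $|x|\leq R$, where $1\leq R\leq\infty$. For each $\epsilon\in(0,1]$ there is $\epsilon'>0$ such that, uniformly in $v,v',R$,
\begin{gather}
\sup_{t\leq T}\|v(t)\|_\epsilon\prec1+\|v(0)\|_{\epsilon'},\label{s1}\\
\sup_{t\leq T}\|(v-v')^+(t)\|_\epsilon\prec\|(v-v')^+(0)\|_{\epsilon'}+e^{-\epsilon'R^2/4}\sup_{t\leq T}\|(v-v')(t)\|_{\epsilon'}.\label{s2}
\end{gather}
\end{lem}

\pf We build an adapted weight that absorbs the function $\mathcal V=L(1+|v|+|v'|)^r$ coming from (H.3). For $z$ in the lattice $d^{-1/2}\mathbb Z^d$, let
\[
A_z(t)=\int_0^t\sup_{D_1(z)}\mathcal V\,du.
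\]
For $\Lambda\geq1$, let $\zeta$ be the infimum of the times at which $A_z(t)>\Lambda\jb z^{1-\kappa}$ for some $z$. By (\ref{add}) with $k>d/\kappa$,
\[
P(\zeta<T)\leq C\sum_z(\Lambda\jb z^\kappa)^{-k}\leq C/\Lambda.
\]
Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $D_1$ and supported in the interior of $D_2$. Put $\Psi(t,x)=\sum_z\chi(x-z)A_z(t)$. Then $\partial_t\Psi\geq\mathcal V$, and up to $\zeta$,
\[
\Psi+|\nabla\Psi|+|\nabla^2\Psi|\leq C\Lambda\jb x^{1-\kappa}.
\]
For $0<\ell\leq1$ and $\Theta=\Psi+\ell\jb x^2$, Condition (H.1) now gives
\[
e^\Theta\LL^*e^{-\Theta}\leq C\big(1+|\nabla^2\Theta|+|\nabla\Theta|^2+\jb x|\nabla\Theta|\big)\leq C_0\ell\jb x^2+C\Lambda^2\jb x^{2-\kappa},
\]
with $C_0$ independent of $\Lambda$. Set
\[
\ell(t)=\tfrac\epsilon2e^{(C_0+1)(t-T)},\qquad\epsilon'=\tfrac12\ell(0),\qquad\varphi=\exp\big(-\Psi-\ell(t)\jb x^2-C_1t\big).
\]
If $C_1=C_1(\Lambda,\epsilon)$ is large, then up to $\zeta$,
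\begin{equation}\label{weight}
(\partial_t+\LL^*+\mathcal V)\varphi\leq0,\qquad c_\Lambda e^{-\epsilon\jb x^2}\leq\varphi\leq e^{-2\epsilon'\jb x^2}.
\end{equation}

For finite $R$ let $\chi_R(x)=\chi(2x/R)$. Since $|b|+|\nabla\log\varphi|\leq C_\Lambda\jb x$,
\[
|\LL^*(\chi_R\varphi)-\chi_R\LL^*\varphi|\leq C_\Lambda\varphi1_{|x|\geq R/2}\leq C_\Lambda e^{-\epsilon'R^2/4}e^{-\epsilon'\jb x^2}.
\]
Apply (\ref{kato}) to $w=v-v'$ with test function $\chi_R\varphi$. By (H.3) and (\ref{weight}),
\[
d\int w^+\chi_R\varphi\,dx\leq C_\Lambda e^{-\epsilon'R^2/4}\|w(t)\|_{\epsilon'}dt+d\MM.
\]
Use (\ref{max}) on $[s,\zeta\wedge T]$, and let $s\downarrow0$ by continuity in $\EE$. The part of $\|w^+\|_\epsilon$ coming from $|x|\geq R/2$ is bounded by the last term of (\ref{s2}). This proves (\ref{s2}) for finite $R$, and the case $R=\infty$ follows in the limit.

For (\ref{s1}), fix an even convex $C^2$ function $\Phi_0$ with $\Phi_0(y)=|y|$ for $|y|\geq1$. Since $\Phi_0''$ has compact support,
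\begin{equation}\label{phi0}
\Phi_0'(v)f(t,x,v)+\tfrac12\Phi_0''(v)|g(t,x,v)|^2\leq\mathcal V\Phi_0(v)+C\jb x^{2p}.
\end{equation}
The same argument applies, with (\ref{ito}) for $\Phi_0(v)$ in place of (\ref{kato}) and with $R\to\infty$. \epf

\begin{lem}\label{bdd}
Consider solutions on $[0,T]$ of equations that satisfy our conditions with the same constants. If their initial values are bounded in probability in $\EE$, then their suprema over any compact subset of $(0,T]\times\R^d$ are bounded in probability.
\end{lem}

\pf Under (H.4) this is (\ref{sup}). Under (H.4)$^*$ we use finitely many steps of Moser's iteration. By (\ref{s1}), the solutions are bounded in probability in $L^k_{loc}((0,T]\times\R^d)$ for $k=1$. Suppose this holds for some $k\geq1$. Put $k'=k(d+1)/(d+2)$, and define $\Phi$ by $\Phi(0)=1$, $\Phi'(0)=0$ and $\Phi''(y)=\jb y^{k'-2}$. For bounded $x$,
\[
c\jb y^{k'}\leq\Phi(y)\leq C\jb y^k,\qquad\Phi'f+\tfrac12\Phi''|g|^2\leq C\jb y^k.
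\]
Apply (\ref{ito}) with $\varphi=\chi^2$, where $\chi$ is a space-time cutoff vanishing near $t=0$. Keep the gradient term and use (\ref{max}). It follows that $\chi\jb v^{k'/2}$ is bounded in probability in $L^\infty_tL^2_x\cap L^2_tH^1_x$, which embeds in $L^{2+4/d}_{t,x}$. So $k$ can be replaced by $k(1+1/d)$.

After finitely many steps $k\geq pq$. The claim then follows from (\ref{int}), stopped when the integral on its right hand side exceeds a large constant. \epf

\begin{lem}\label{conv}
Let $v_j$ be local solutions in $(0,T]\times\R^d$ of equations whose coefficients agree with those of (\ref{spde}) on any given ball for large $j$. Suppose that their suprema over compact sets are bounded in probability, and that they converge in probability in $L^1_{loc}$. Then they converge locally uniformly in probability, and the limit is a local solution of (\ref{spde}).
\end{lem}

\pf Fix a cylinder $Q$ and stop when $|v_i|+|v_j|$ exceeds $\Lambda$ in $Q$. Apply (\ref{int}) to $w=v_i-v_j$. By the local Lipschitz property and bounded convergence, its right hand side tends to zero as $i,j\to\infty$. The probability of stopping is uniformly small for large $\Lambda$. This proves locally uniform convergence in probability, which allows us to pass to the limit in the weak formulation. \epf

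\noindent{\em Proof of Theorem \ref{main}}. Uniqueness, monotonicity and continuous dependence follow from (\ref{s2}) with $R=\infty$.

For existence we approximate by periodic equations. Let $\pi:\R\to\R$ be smooth, periodic and $1$-Lipschitz, with $\pi(u)=u$ on $[-1,1]$. Put $\pi_R(x)=(R\pi(x_i/R))_{i\leq d}$, and replace $x$ by $\pi_R(x)$ in $b,\sigma,f,g$. The new coefficients are periodic and agree with the old ones on $D_R$. They satisfy our conditions with constants independent of $R\geq1$. Choose $h_R\in C_c^\infty$ with $|h_R|\leq R$ and $h_R\to h$ in $\EE$. Then also $h_R\circ\pi_R\to h$ in $\EE$.

Fix $R$. For $j>R$, replace $y$ by $(-j)\vee(y\wedge j)$ in the periodic $f$ and $g$. These coefficients are bounded and Lipschitz in $y$. By the classical theory there is a unique continuous periodic solution with initial value $h_R\circ\pi_R$. Let $\zeta_j$ be the first time its supremum norm reaches $j$. The solutions for different $j$ agree up to the smaller of these times.

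For each $t>0$ we have $P(t\leq\zeta_j\leq T)\to0$ as $j\to\infty$. Under (H.4), this follows from (\ref{sup}), applied up to $\zeta_j$ on finitely many balls covering a period cell. Under (H.4)$^*$, it follows from Lemma \ref{bdd}, because the truncation preserves the conditions. Also, $\zeta_j$ is positive and increasing in $j$, so $\sup_jP(\zeta_j<t)\to0$ as $t\downarrow0$. Hence the periodic equation without truncation has a solution $v_R$ on $[0,T]$.

By (\ref{s1}), the $v_R$ are bounded in probability in $C([0,T];\EE)$. By (\ref{s2}), they are Cauchy in probability in this space as $R\to\infty$. Lemmas \ref{bdd} and \ref{conv} show that the limit is a solution of (\ref{spde}) with initial value $h$. \epf

\section{BDSDEs and SPDEs with superlinear noise}

We use the representation of linear equations due to Bally and Matoussi \cite{BM}; see also \cite{ZZ07} for infinite dimensional noise and \cite[Section 4]{ZZ}. Let $w$ be the solution in Lemma \ref{kry} with $\zeta=T$, for bounded $F,G$ with compact support in $x$. Let $X$ be the diffusion generated by $\LL_0$. Then, for every $t$ and a.e.\ $x$, the pair $(w,\sigma^*\nabla w)(T-s,X_s^{t,x})$ satisfies (\ref{bdsde}) with $F,G$ in place of $f,g$.

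\begin{thm}\label{rep}
Under the conditions of Theorem \ref{main}, BDSDE (\ref{bdsde}) has a unique Markovian solution with terminal value $h(X^{t,x}_T)$, for every $h\in\EE$. It is given by
\[
Y_s^{t,x}=v(T-s,X_s^{t,x}),\qquad Z_s^{t,x}=(\sigma^*\nabla v)(T-s,X_s^{t,x}),
\]
where $v$ is the solution of (\ref{spde}) with $v(0)=h$.
\end{thm}

\pf Let $v$ be any adapted continuous field on $(0,T]\times\R^d$. Fix $t_0>0$, $R$ and $j$, and let $\zeta$ be the first time after $t_0$ at which $\sup_{D_R}|v|$ exceeds $j$. Take $\LL_0$ equal to $\LL$ on $D_R$. Let $w$ solve the linear equation on $[t_0,T]$ with $w(t_0)=0$ and
\[
(F,G)=(f,g)(t,x,v(t,x))\,1_{x\in D_R}1_{t_0<t\leq\zeta}.
\]
We work on the event $\{\zeta\geq T\}$, which depends only on $B$, and put $\tilde w=v-w$. On this event, $v$ solves (\ref{spde}) inside $(t_0,T]\times D_R$ if and only if $\partial_t\tilde w=\LL\tilde w$ there. We also use that stochastic integrals agree a.s.\ on any event where their integrands agree.

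Suppose first that $v$ solves (\ref{spde}). By interior regularity $\tilde w$ is a classical solution. It\^o's formula, applied conditionally on $B$, gives
\[
d\tilde w(T-s,X_s^{t,x})=\big\langle(\sigma^*\nabla\tilde w)(T-s,X_s^{t,x}),dW_s\big\rangle
\]
for $s<T-t_0$, until $X^{t,x}$ leaves $D_{R-1}$. Adding the linear representation of $w$ gives (\ref{bdsde}) up to that time. Let $j\to\infty$, $R\to\infty$ and $t_0\downarrow0$. This proves existence.

Conversely, let $v$ be the field of a Markovian solution. Subtract the linear representation of $w$ from (\ref{bdsde}). Conditionally on $B$, the process $\tilde w(T-s,X_s^{t,x})$, stopped at $T-t_0$ or on reaching $\partial D_R$, is then a bounded local martingale. This holds for rational $t$ and a.e.\ $x$. Taking its expectation over $W$, we see that $\tilde w$ agrees on a dense set with the classical solution of the Cauchy--Dirichlet problem for $\partial_t-\LL$ that has the same parabolic boundary values. By continuity they agree everywhere.

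Thus $v$ solves (\ref{spde}), and Theorem \ref{main} determines $v$ and $Y$. Equation (\ref{bdsde}) then determines $\int\langle Z,dW\rangle$, and hence $Z$. \epf

\section{Infinite horizon BDSDEs and stationary solutions}

From now on $f$ and $g$ do not depend on $t$. We realize $B$ on its canonical space, with shifts $\theta_t$. Write $v(t,h,\omega)$ for the solution of Theorem \ref{main}. Then $v(T,h,\theta_{-T}\omega)$ is a.s.\ the value at time $0$ of the solution started from $h$ at time $-T$. A {\em stationary solution} is an $\mathscr F_0$ measurable $Y:\Omega\to C(\R^d)$ such that $t\mapsto Y(\theta_t\omega)$ is a solution on every bounded interval.

It is enough to find a solution $v$ on $\R$ with $v(\cdot,\theta_s\omega)=v(\cdot+s,\omega)$ a.s.\ for each $s$, by the usual perfection argument. Indeed, consider the set of $\omega$ for which $s\mapsto v(\cdot-s,\theta_s\omega)$ is Lebesgue-a.e.\ equal to a constant $\tilde v(\cdot,\omega)$. This set is shift invariant. By Fubini's theorem it has full measure and $\tilde v=v$ a.s. On it, $\tilde v(t,\omega)=\tilde v(0,\theta_t\omega)$ for all $t$.

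The first result combines Theorem \ref{local} with the monotone pull-back construction for order preserving systems (Arnold and Chueshov \cite{AC}).

\begin{thm}\label{stat1}
Under (H.1)--(H.4) there are stationary solutions $\underline Y\leq\overline Y$ such that every solution defined for all real times lies between $\underline Y(\theta_t\omega)$ and $\overline Y(\theta_t\omega)$. For $0<k<2\gamma-1$,
\begin{equation}\label{mom}
E\sup_{D_1(x)}\big(|\underline Y|+|\overline Y|\big)^k\leq C\jb x^N.
\end{equation}
\end{thm}

\pf Let $v^{s,j}$ be the solution started from the constant $j$ at time $s$. It increases with $j$. By (\ref{sup}) and Lemma \ref{conv}, it converges to a local solution $\bar v^s$ in $(s,\infty)\times\R^d$. By (\ref{sup}) and the Borel--Cantelli lemma, such a local solution grows at most polynomially in $x$, uniformly on compact time intervals. So $\bar v^s$ is a solution on each $[s',T]$ with $s'>s$.

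If $v$ is any solution on $[s,T]$, then $(v(s)-j)^+\to0$ in $\EE$. Hence (\ref{s2}) gives
\begin{equation}\label{top}
v\leq\bar v^s\qquad\text{on }(s,T].
\end{equation}
In particular, $\bar v^s$ decreases as $s\downarrow-\infty$. Using (\ref{sup}) and Lemma \ref{conv} again, we find that it converges to a solution $\bar v$ on $\R$. By (\ref{top}), $\bar v$ dominates every solution on $\R$. The construction commutes with the shifts, so it yields $\overline Y$. Starting from $-j$ yields $\underline Y$.

For (\ref{mom}) we may assume $\nu<k<\nu+1$. Condition (H.3) remains true when $r$ is increased, so we may also assume $k-1<r<\nu$. For any local solution in $(0,2]\times\R^d$, H\"older's inequality, (\ref{sup}) and (\ref{add}) give
\begin{equation}\label{mom2}
E\int_1^2\sup_{D_1(x)}|v|^kdt\leq E\Big[\sup_{[1,2]\times D_1(x)}|v|^{k-r}\,A\big([1,2]\times D_1(x)\big)\Big]\leq C\jb x^N.
\end{equation}
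By stationarity this implies (\ref{mom}). \epf

\begin{rmk}
The range of $k$ is sharp. Take $f=-y$, $g=\jb y^\gamma$ and one Brownian motion. The spatially constant stationary solution then has a density of order $|y|^{-2\gamma}$ at infinity. Also, $\underline Y$ and $\overline Y$ can differ, for instance when $f$ and $g$ vanish for $|y|\leq1$.
\end{rmk}

For uniqueness we add
\begin{description}
\item[(H.5).] $(y-y')(f(x,y)-f(x,y'))\leq-\mu|y-y'|^2$ for some $\mu>0$, and $\limsup_{|x|\to\infty}x\cdot b(x)/|x|^2\leq0$.
\end{description}
No relation between $\mu$ and $g$ is required, because we estimate in $L^1$. The same principle was used for porous media equations in \cite{DGT}. The condition on $b$ does not appear in \cite{ZZ}, but it cannot be dropped from the next theorem. Indeed, $e^{t/2}x$ solves (\ref{spde}) when $d=1$, $b(x)=x$, $f=-y/2$ and $g=0$.

\begin{thm}\label{stat2}
Assume (H.1), (H.2), (H.5), and either (H.4) with $r=0$ or (H.4)$^*$. There is exactly one stationary solution $Y$ for which $E|Y(x)|$ grows at most polynomially. If $0<\mu'<\mu$ and $\int|h|\jb x^{-k}dx<\infty$ for some $k$, then there are $C,N$ such that
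\begin{equation}\label{pull}
E\big|v(T,h,\theta_{-T}\omega)(x)-Y(\omega)(x)\big|\leq C\jb x^Ne^{-\mu'T},\qquad T\geq2,\quad x\in\R^d.
\end{equation}
Under (H.4), we have $\underline Y=\overline Y=Y$, and (\ref{pull}) holds for all $h\in\EE$ with $C,N$ independent of $h$.
\end{thm}

\pf Step 1. We show that first moments propagate. Call a solution on $[s,T]$ {\em tempered} if $E\int|v(s)|\jb x^{-k}dx<\infty$ for some $k>d+2p$. In the proof of Lemma \ref{stab} we can now take $\mathcal V=0$, and replace $\Psi$ by $k\log\jb x$. The constant $C_1$ can then be chosen independent of $\epsilon$. Apply (\ref{ito}) and (\ref{phi0}) with this weight, stop when $\|v(t)\|_{\epsilon'}$ exceeds $j$, and take expectations. Let $R\to\infty$, $j\to\infty$ and $\epsilon\to0$, in this order. Fatou's lemma gives
\begin{equation}\label{temp}
\sup_{s\leq t\leq T}E\int|v(t)|\jb x^{-k}dx<\infty.
\end{equation}

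Step 2. We prove a pointwise contraction. Let $P_t$ be the semigroup of $X$. For $0\leq\psi\in C_c^\infty$, the density $\psi_t=P_t^*\psi$ is a classical solution of $\partial_t\psi_t=\LL^*\psi_t$. All its moments are bounded on bounded time intervals. On a parabolic cylinder of radius $\jb x^{-1}$ about $x$, the rescaled operator has uniformly bounded coefficients. Interior estimates therefore give, for large $|x|$ and $t\leq t_1$,
\[
\psi_t(x)+|\nabla\psi_t(x)|\leq C\jb x^{d+1}\sup_{u\leq t_1}\int_{D_1(x)}\psi_u.
\]
The right hand side decays faster than any power of $|x|$.

Let $v,v'$ be tempered. Use the test function $e^{\mu u}\chi_R\psi_{t-u}$, $u\in[s,t]$, in (\ref{kato}) for $\pm(v-v')$. Use $\chi_R\psi_{t-u}$ in (\ref{ito}) for $\Phi_0(v)$. Take expectations by localization and Fatou's lemma. By (\ref{temp}), the terms containing derivatives of $\chi_R$ vanish as $R\to\infty$. Since $\psi$ is arbitrary, for a.e.\ $x$,
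\begin{gather}
E|v-v'|(t)\leq e^{-\mu(t-s)}P_{t-s}\big(E|v-v'|(s)\big),\label{d1}\\
E|v(t)|\leq1+P_{t-s}\big(E|v(s)|\big)+C\int_0^{t-s}P_u\jb{\cdot}^{2p}du.\label{d2}
\end{gather}
By (H.5), for any $N$ and all large $c$,
\[
\LL(c+|x|^2)^{N/2}\leq(\mu-\mu')(c+|x|^2)^{N/2}.
\]
It follows that
\begin{equation}\label{d3}
P_t\jb{\cdot}^N(x)\leq Ce^{(\mu-\mu')t}\jb x^N.
\end{equation}
The polynomial bounds derived below extend from a.e.\ $x$ to all $x$ by Fatou's lemma.

Step 3. We construct $Y$. Let $v^s$ be the solution started from $0$ at time $s$. For $s-1\leq s'\leq s$, (\ref{d2}) gives $E|v^{s'}(s,x)|\leq C\jb x^{2p}$. By (\ref{d1}), (\ref{d3}) and summation over unit steps,
\[
E|v^{s'}-v^s|(t,x)\leq C\jb x^{2p}e^{-\mu'(t-s)}\qquad\text{for all }s'\leq s\leq t.
\]
So for each $t$, $v^s(t)$ converges in probability in $\EE$ as $s\to-\infty$. By Lemmas \ref{stab}--\ref{conv}, the limit is a solution on $\R$. It commutes with the shifts, and so defines a stationary solution $Y$ with $E|Y(x)|\leq C\jb x^{2p}$. Uniqueness follows from (\ref{d1}) and (\ref{d3}) by letting $s\to-\infty$.

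Step 4. By (\ref{d1}) and (\ref{d3}), estimate (\ref{pull}) follows once we know that
\[
E|v(2,h,\cdot)(x)|\leq C\jb x^N.
\]
Suppose $\int|h|\jb x^{-k}dx<\infty$. Since $\LL^*\jb x^{-k}\leq C\jb x^{-k}$, the functions $P_t|h|$, $t\leq2$, are bounded in $L^1(\jb x^{-k}dx)$. The interior estimate of Step 2, now for $\partial_t-\LL$, shows that $P_2|h|$ grows at most polynomially. Then (\ref{d2}) gives the bound.

Under (H.4), let $h\in\EE$ be arbitrary. By (\ref{top}), $v(2,h,\cdot)\leq\bar v^s(2)$ for $s\in[0,1]$, and $\bar v^s(2)$ has the law of $\bar v^0(2-s)$. Average over $s$ and use (\ref{mom2}). This bounds $E[v(2,h,\cdot)(x)^+]$ by $C\jb x^N$, uniformly in $h$. The negative part is treated in the same way. Finally, (\ref{mom}) with $k=1$ and the uniqueness in Step 3 give $\underline Y=\overline Y=Y$. \epf

\begin{cor}
Let $Y$ be one of the stationary solutions in Theorem \ref{stat1} or \ref{stat2}, and let $\hat B_s=B_{-s}$. Then
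\[
Y_s^{t,x}=Y(\theta_{-s}\omega)(X_s^{t,x}),\qquad Z_s^{t,x}=\big(\sigma^*\nabla Y(\theta_{-s}\omega)\big)(X_s^{t,x})
\]
solves the infinite horizon BDSDE. That is, for every $t\geq0$ and a.e.\ $x$, (\ref{bdsde}) holds for all $t\leq s\leq s'<\infty$, and $e^{-Ks}Y_s^{t,x}\to0$ in $L^1(\Omega)$ as $s\to\infty$ for all large $K$. Under (H.5), every $K>0$ is allowed.
\end{cor}

\pf The existence part of Theorem \ref{rep} does not use the initial value, so it gives (\ref{bdsde}) on every bounded interval. Since $B$ and $W$ are independent, $E|Y_s^{t,x}|\leq CE\jb{X_s^{t,x}}^N$. This grows at most exponentially in $s$. Under (H.5) the rate is arbitrarily small, by (\ref{d3}). \epf

\end{document}
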